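\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\Wd}{W^{-1,p'}(\Omega)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}

\title{On the Fredholm alternative for $p$- and $(p,q)$-Laplace equations beyond the second eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $-\Delta_p u-\Delta_q u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u+f$, $1<q<p$, and for its prototype $-\Delta_p u=\lambda|u|^{p-2}u+f$ in an arbitrary bounded domain. We make no assumption on the spectrum of the $p$-Laplacian, whose size is unknown. For every source $f$, we prove that the prototype is solvable for almost every $\lambda$, with an explicit averaged resolvent estimate between consecutive variational eigenvalues. The $(p,q)$-problem is shown to be solvable for every $\alpha$ and almost every $\beta$, and for every $\beta$ and almost every $\alpha$. We also construct a sequence of critical pairs on the $(\alpha,\beta)$-plane, one for each variational eigenvalue, away from which solutions obey averaged bounds and the admissible sources are dense.
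\end{abstract}

\section{Introduction and preliminaries}\label{sec:intro}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain and let $1<q<p$. We are interested in the existence of weak solutions of
\begin{equation}\label{eq:D}
\tag{$D_{\alpha,\beta,f}$}
\left\{
\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u+f &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
and of the homogeneous prototype
\begin{equation}\label{eq:P}
\tag{$P_{\lambda,f}$}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda|u|^{p-2}u+f &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $\alpha,\beta,\lambda\in\R$, and no regularity of $\partial\Omega$ is required. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $\|u\|:=\|\nabla u\|_p$ for the norm of $\W:=W_0^{1,p}(\Omega)$. The source $f$ lies in the dual space $\Wd$, $p'=\frac{p}{p-1}$, with norm $\|\cdot\|_*$.

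Let $ES(p;\lambda)$ be the set of solutions of $(P_{\lambda,0})$. The spectrum $\sigma(-\Delta_p)$ consists of those $\lambda$ for which $ES(p;\lambda)\ne\{0\}$. Denote by $\F_k$ the set of odd continuous maps from the unit sphere $S^{k-1}\subset\R^k$ to $\W\setminus\{0\}$. The \emph{variational eigenvalues} of Dr\'abek and Robinson \cite{DR} are
\begin{equation}\label{eq:lambdak}
\lambda_k:=\inf_{h\in\F_k}\max_{x\in S^{k-1}}\frac{\|h(x)\|^p}{\|h(x)\|_p^p},\qquad k\in\mathbb{N}.
\end{equation}
They belong to $\sigma(-\Delta_p)$, do not decrease, and tend to $+\infty$. The first two are the two least eigenvalues, and $\lambda_1$ is simple, see \cite{anane,CFG}. Other eigenvalues can exist, as Bobkov \cite{Bob1} recently showed for certain planar domains. For a general $\Omega$ with $N\ge2$ and $p\ne2$, we know of no result which provides even one point of $(\lambda_2,+\infty)$ outside $\sigma(-\Delta_p)$.

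This lack of information limits the existence theory, which has developed along three lines.
\begin{itemize}
\item[1.] \textit{Nonresonance.} The classical nonlinear Fredholm alternative \cite{FNSS} gives a solution of \eqref{eq:P} for every $f$ if $\lambda\notin\sigma(-\Delta_p)$. Above $\lambda_2$, there is in general no way to check this assumption.
\item[2.] \textit{Resonance.} A detailed theory is available near $\lambda_1$, see \cite{takac,DGTU} and the recent work \cite{Bob2}. At an arbitrary eigenvalue, existence is proved in \cite{DR} under Landesman--Lazer conditions. These conditions never hold for a perturbation $f(x)$ independent of $u$, because $ES(p;\lambda)$ is symmetric.
\item[3.] \textit{The $(p,q)$-problem.} Let $\underline\beta(\alpha)$ and $\bar\beta(\alpha)$ be the infimum and the supremum of $\|\nabla v\|_q^q/\|v\|_q^q$ over $ES(p;\alpha)\setminus\{0\}$. Bobkov and Tanaka \cite[Theorem 2.2]{BT} solved \eqref{eq:D} for every $f$ when $\beta<\underline\beta(\alpha)$ or $\beta>\bar\beta(\alpha)$. The remaining region,
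\begin{equation}\label{eq:region}
\{(\alpha,\beta):\ \alpha\in\sigma(-\Delta_p),\ \underline\beta(\alpha)\le\beta\le\bar\beta(\alpha)\},
\end{equation}
is marked as unknown in \cite[Figure 1]{BT}. It is drawn there with interior points, to allow for an interval in the spectrum.
\end{itemize}

The purpose of this paper is to obtain existence without any knowledge of the spectrum or of the eigenfunctions. We show that, whatever the size of $\sigma(-\Delta_p)$ and of the region \eqref{eq:region}, a given source can be obstructed only on a null subset of each horizontal or vertical line.

Two known tools are used: the linking of \cite{DR} (see also \cite{BT}) and Struwe's monotonicity method \cite{struwe,jeanjean}. When $\alpha$ is a variational eigenvalue, the sets used in \cite{DR,BT} do not give a finite minimax level inside \eqref{eq:region}. To treat this case we introduce a second minimax sequence, defined at infinity, which splits a multiple variational eigenvalue into finitely many values of $\beta$.

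\section{Main results}\label{sec:main}

As in \cite{BT}, we put
\[
H_\alpha(u):=\|\nabla u\|_p^p-\alpha\|u\|_p^p,\qquad G_\beta(u):=\|\nabla u\|_q^q-\beta\|u\|_q^q .
\]

\subsection{Existence for almost all parameters}

\begin{theorem}\label{thm:ae}
Let $f\in\Wd$. Then the following assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{ae:1} for every $\alpha\in\R$, \eqref{eq:D} has a solution for almost every $\beta\in\R$;
\item\label{ae:2} for every $\beta\in\R$, \eqref{eq:D} has a solution for almost every $\alpha\in\R$;
\item\label{ae:3} \eqref{eq:P} has a solution for almost every $\lambda\in\R$.
\end{enumerate}
\end{theorem}

Assertion \ref{ae:3} has a quantitative form, which involves neither the domain nor the nonvariational eigenvalues. With the convention $\inf\emptyset=+\infty$, let
\[
M_f(\lambda):=\inf\{\|u\|_p^p:\ u\text{ solves \eqref{eq:P}}\}.
\]

\begin{theorem}\label{thm:resolvent}
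Let $k\in\mathbb{N}$ and $\lambda_k<a<b<\lambda_{k+1}$. Then every $f\in\Wd$ satisfies
\begin{equation}\label{eq:resolvent}
\int_a^b M_f(\lambda)\,d\lambda\le(p-1)\left[\Big(\frac{\lambda_k}{a-\lambda_k}\Big)^{\frac1{p-1}}+\Big(\frac{\lambda_{k+1}}{\lambda_{k+1}-b}\Big)^{\frac1{p-1}}\right]\|f\|_*^{p'}.
\end{equation}
\end{theorem}

For $p=2$, the constant in \eqref{eq:resolvent} is asymptotically attained as $a\to\lambda_k$ or $b\to\lambda_{k+1}$, when $f$ is an eigenfunction associated with $\lambda_k$ or $\lambda_{k+1}$, respectively.

\subsection{Critical pairs}

For $u\in\W\setminus\{0\}$, $k\in\mathbb{N}$ and $R>0$, we define
\begin{gather}
Q_\alpha(u):=\frac{\frac qpH_\alpha(u)+\|\nabla u\|_q^q}{\|u\|_q^q},\notag\\
b_k(\alpha,R):=\inf\Big\{\max_{x\in S^{k-1}}Q_\alpha(h(x)):\ h\in\F_k,\ \min_{x\in S^{k-1}}\|h(x)\|_q\ge R\Big\}.\label{eq:bk}
\end{gather}
This quantity does not decrease in $R$ or in $k$. We set
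\[
b_k(\alpha):=\lim_{R\to+\infty}b_k(\alpha,R)\in[-\infty,+\infty],\qquad \beta_k:=b_k(\lambda_k),
\]
and call $(\lambda_k,\beta_k)$, $k\in\mathbb{N}$, the \emph{critical pairs}.

\begin{proposition}\label{prop:pairs}
Each $\beta_k$ is finite, and $\beta_k=\|\nabla v\|_q^q/\|v\|_q^q$ for some $v\in ES(p;\lambda_k)\setminus\{0\}$.
\end{proposition}

In particular, $\beta_1$ is the value $\beta_*$ of \cite{BT}, and all critical pairs lie in \eqref{eq:region}. Since $\lambda_k\to+\infty$, any bounded part of the plane contains only finitely many of them. They play the role for \eqref{eq:D} that the variational eigenvalues play in Theorem~\ref{thm:resolvent}. Let
\[
M_{\alpha,f}(\beta):=\inf\{\|u\|_q^q:\ u\text{ solves \eqref{eq:D}}\}.
\]

\begin{theorem}\label{thm:pairs}
Let $\alpha\in\R$, and let $J$ be a compact interval such that $\{\alpha\}\times J$ contains no critical pair. Then the following assertions hold:
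\begin{enumerate}[label={\rm(\roman*)}]
\item\label{pairs:1} for every $K>0$,
\[
\sup_{\|f\|_*\le K}\int_J M_{\alpha,f}(\beta)\,d\beta<+\infty;
\]
\item\label{pairs:2} for every $\beta\in J$, the sources $f$ for which \eqref{eq:D} has a solution are dense in $\Wd$.
\end{enumerate}
\end{theorem}

\subsection{Existence at prescribed parameters}

The next result locates the exceptional null sets of Theorem~\ref{thm:ae}.

\begin{theorem}\label{thm:every}
The following assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{every:1} if $G_\beta(v)\ne0$ for all $v\in ES(p;\alpha)\setminus\{0\}$, then \eqref{eq:D} has a solution for every $f$;
\item\label{every:2} if $p=2$ and $\beta$ is not a critical value of $\|\nabla v\|_q^q/\|v\|_q^q$ on $ES(2;\alpha)\setminus\{0\}$, then \eqref{eq:D} has a solution for every $f$;
\item\label{every:3} if $\lambda\notin\{\lambda_k\}$ and $\langle f,v\rangle\ne0$ for all $v\in ES(p;\lambda)\setminus\{0\}$, then \eqref{eq:P} has a solution.
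\end{enumerate}
\end{theorem}

Assertion \ref{every:1} contains \cite[Theorem 2.1]{BT}, where $G_\beta$ has to keep one and the same sign on all eigenfunctions.

\begin{remark}\label{rem:example}
We do not prove that \eqref{eq:P} is solvable for \emph{every} $f$ at \emph{every} $\lambda\notin\{\lambda_k\}$, or that \eqref{eq:D} is solvable for every $f$ at every noncritical pair. The first of these statements cannot follow from the homogeneous variational structure alone. To see this, we adapt Broughton's polynomial \cite{broughton}. For $w=(x,y,z)\in\R^3$, let
\[
H(w):=x^4+x^2yz+xz^3+z^4.
\]
For large $C$, the even $4$-homogeneous function $I(w):=H(w)+C|w|^4$ is strictly convex. Define $\lambda_1$ and $\lambda_2$ as in \eqref{eq:lambdak} for the quotient $I(w)/|w|^4$. Since $H(1,-4,1)<0$, we have $\lambda_1<C$. Every odd loop in $\R^3\setminus\{0\}$ meets the plane $\{y=0\}$, where $H>0$ away from the origin, so $\lambda_2>C$. Nevertheless, the equation
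\[
\nabla I(w)-C\,\nabla|w|^4=(0,0,1)
\]
has no solution. Indeed, $H_y=x^2z=0$ and $H_x=4x^3+2xyz+z^3=0$ force $x=z=0$, and then $H_z=0$.
\end{remark}

\medskip
Section~\ref{sec:aux} contains a general minimax statement. We apply it to the parameter $\alpha$ in Section~\ref{sec:alpha} and to the parameter $\beta$ in Section~\ref{sec:beta}. Proposition~\ref{prop:pairs} and Theorem~\ref{thm:every} are proved in Section~\ref{sec:every}.

\section{Proofs. A minimax principle}\label{sec:aux}

To handle both problems at once, we take $\kappa\in\{0,1\}$ and consider the $C^1$-functional
\[
E_{\alpha,\beta,f}(u):=\frac1pH_\alpha(u)+\frac\kappa qG_\beta(u)-\langle f,u\rangle,\qquad u\in\W.
\]
Its critical points are the solutions of \eqref{eq:D} if $\kappa=1$, and of $(P_{\alpha,f})$ if $\kappa=0$. The letter $C$ stands for various positive constants.

Since $\W$ is compactly embedded in $L^p(\Omega)$, for each $\varepsilon>0$ there is $C_\varepsilon>0$ such that
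\begin{equation}\label{eq:ehrling}
\|u\|_p^p\le\varepsilon\|u\|^p+C_\varepsilon\|u\|_q^p\qquad\text{for all }u\in\W.
\end{equation}
Let $\alpha$, $\beta$ and $\|f\|_*$ stay in bounded sets. Then \eqref{eq:ehrling} and Young's inequality give
\begin{equation}\label{eq:garding}
\|u\|^p\le C\big(1+\|u\|_q^p+\max\{E_{\alpha,\beta,f}(u),0\}\big)\qquad\text{for all }u\in\W.
\end{equation}
In the same way, testing the equation with $u$, we get
\begin{equation}\label{eq:solbound}
\|u\|\le C(1+\|u\|_q)\qquad\text{whenever }E_{\alpha,\beta,f}'(u)=0.
\end{equation}

The following compactness facts are standard.

\begin{lemma}\label{lem:compact}
Let $\{u_n\}\subset\W$. Then the following assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{compact:1} if $\{u_n\}$ is bounded, $(\alpha^{(n)},\beta^{(n)})\to(\alpha,\beta)$ and $E'_{\alpha^{(n)},\beta^{(n)},f}(u_n)\to0$, then a subsequence of $\{u_n\}$ converges in $\W$ to a critical point of $E_{\alpha,\beta,f}$;
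\item\label{compact:2} if $\|u_n\|\to+\infty$ and $\|E'_{\alpha,\beta,f}(u_n)\|_*=o(\|u_n\|^{p-1})$, then a subsequence of $\{u_n/\|u_n\|\}$ converges in $\W$ to some $v\in ES(p;\alpha)\setminus\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{compact:1} Along a subsequence, $u_n\to u$ weakly in $\W$ and strongly in $L^p(\Omega)$. We test the derivative with $u_n-u$. By monotonicity,
\[
\langle-\Delta_qu_n,u_n-u\rangle\ge\langle-\Delta_qu,u_n-u\rangle\to0,
\]
and hence $\limsup\langle-\Delta_pu_n,u_n-u\rangle\le0$. This gives $\limsup\|u_n\|\le\|u\|$, and strong convergence follows from uniform convexity.

\ref{compact:2} Put $v_n:=u_n/\|u_n\|$. Dividing the derivative by $\|u_n\|^{p-1}$, we get $H_\alpha'(v_n)\to0$. It remains to apply \ref{compact:1} with $\kappa=0$ and $f=0$.
\end{proof}

We will use the quantitative deformation lemma in the following form. Here $\mathcal A_{\delta}$ is the closed $\delta$-neighborhood of a set $\mathcal A$.

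\begin{lemma}[{\cite[Lemma 2.3]{willem}}]\label{lem:def}
Let $E\in C^1(\W,\R)$, $\mathcal A\subset\W$, $c\in\R$ and $\varepsilon,\delta>0$. Assume that $\|E'(u)\|_*\ge8\varepsilon/\delta$ for all $u\in\mathcal A_{2\delta}$ with $|E(u)-c|\le2\varepsilon$. Then there is a continuous map $\eta:\W\to\W$ with the following properties:
\begin{itemize}
\item $E(\eta(u))\le E(u)$ for all $u$;
\item $\eta(u)=u$ if $|E(u)-c|>2\varepsilon$;
\item $E(\eta(u))\le c-\varepsilon$ if $u\in\mathcal A$ and $E(u)\le c+\varepsilon$.
\end{itemize}
\end{lemma}

Now let $t$ stand for one of the parameters $\alpha$ and $\beta$, all other data being fixed. If $t=\beta$, we assume that $\kappa=1$. We write the functional as $E_t$, and put $S(u):=\frac1p\|u\|_p^p$ if $t=\alpha$, and $S(u):=\frac1q\|u\|_q^q$ if $t=\beta$. Thus,
\begin{equation}\label{eq:monotone}
E_{s}(u)-E_t(u)=(t-s)S(u)\ge0\qquad\text{for }s\le t.
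\end{equation}
Let
\[
m(t):=\inf\{S(u):\ E_t'(u)=0\}.
\]
By \eqref{eq:solbound} and Lemma~\ref{lem:compact}\,\ref{compact:1}, $m$ is lower semicontinuous, and hence measurable.

\begin{proposition}\label{prop:minimax}
Let $a\le b$, and let $k\ge0$ be an integer. Let $Y\subset\W$ be a symmetric set which contains $0$ and meets the image of every map from $\F_{k+1}$. Assume that
\[
\gamma:=\inf_YE_b>-\infty.
\]
If $k=0$, put $\bar\gamma:=0$. If $k\ge1$, assume that there is $h_0\in\F_k$ with $\max_{S^{k-1}}E_a\circ h_0<\gamma$, and put
\[
\bar\gamma:=\max\{E_a(sh_0(x)):\ s\in[0,1],\ x\in S^{k-1}\}.
\]
Then the following assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{minimax:1} for every $t\in[a,b]$ there is a sequence $\{u_n\}$ such that $\{E_t(u_n)\}$ is bounded and $E_t'(u_n)\to0$;
\item\label{minimax:2} $\displaystyle\int_a^bm(t)\,dt\le\bar\gamma-\gamma$.
\end{enumerate}
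\end{proposition}
\begin{proof}
Let $B^k$ be the closed unit ball of $\R^k$, and let $\Gamma$ be the set of continuous maps $h:B^k\to\W$ equal to $h_0$ on $S^{k-1}$. For $k=0$, the ball is a point and there is no boundary condition. Define
\[
c(t):=\inf_{h\in\Gamma}\max_{B^k}E_t\circ h,\qquad t\in[a,b].
\]

The image of every $h\in\Gamma$ meets $Y$. Otherwise, identifying $B^k$ with a closed hemisphere of $S^k$ and extending $h$ as an odd map, we would get an element of $\F_{k+1}$ whose image avoids $Y$. Moreover, the cone $sx\mapsto sh_0(x)$ belongs to $\Gamma$ (for $k=0$, we take the zero map). In view of \eqref{eq:monotone}, the function $c$ is nonincreasing, and
\begin{equation}\label{eq:cbounds}
\gamma\le c(t)\le\bar\gamma,\qquad E_t\circ h_0<c(t)\ \text{ on }S^{k-1}.
\end{equation}
Assertion \ref{minimax:1} follows from \eqref{eq:cbounds} and Lemma~\ref{lem:def} with $\mathcal A=\W$.

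To prove \ref{minimax:2}, fix $t\in(a,b)$ at which $c$ has a finite derivative, and write $c:=c(t)$ and $d:=-c'(t)\ge0$. We claim that for every $\theta\in(0,1)$ there is $u\in\W$ such that
\begin{equation}\label{eq:claim}
|E_t(u)-c|\le\theta,\qquad\|E_t'(u)\|_*\le\theta,\qquad S(u)\le d+4\theta.
\end{equation}
Suppose that this fails for some $\theta$. By \eqref{eq:garding}, the set
\[
\mathcal A:=\{u\in\W:\ S(u)\le d+3\theta,\ E_t(u)\le c+1\}
\]
is bounded. Since $S$ is Lipschitz on bounded sets, there is $\delta>0$ such that $S\le d+4\theta$ on $\mathcal A_{2\delta}$. Take $\varepsilon>0$ so small that $2\varepsilon\le\theta$, $8\varepsilon/\delta\le\theta$, and $E_t\circ h_0<c-2\varepsilon$ on $S^{k-1}$. Then Lemma~\ref{lem:def} applies to $E_t$ and gives a map $\eta$ which fixes the image of $h_0$.

Next, choose $\tau\in(0,t-a)$ so small that
\[
c(t-\tau)\le c+(d+\theta)\tau\quad\text{and}\quad(d+2\theta)\tau\le\varepsilon,
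\]
and pick $h\in\Gamma$ with $E_{t-\tau}\circ h\le c+(d+2\theta)\tau$. By \eqref{eq:monotone}, $E_t\circ h\le c+\varepsilon$. Let $u$ be a point of the image of $h$. If $E_t(u)\ge c-\theta\tau$, then
\[
\tau S(u)=E_{t-\tau}(u)-E_t(u)\le(d+3\theta)\tau,
\]
so that $u\in\mathcal A$ and $E_t(\eta(u))\le c-\varepsilon$. Otherwise, $E_t(\eta(u))\le E_t(u)<c-\theta\tau$. Thus, $\eta\circ h\in\Gamma$ and $\max E_t\circ\eta\circ h<c$. This contradicts the definition of $c$ and proves the claim.

Let $\theta\to0$ in \eqref{eq:claim}. The resulting sequence is bounded by \eqref{eq:garding}, and Lemma~\ref{lem:compact}\,\ref{compact:1} yields a critical point $u$ of $E_t$ with $S(u)\le d$. A monotone function is differentiable almost everywhere, so $m(t)\le-c'(t)$ for almost every $t\in(a,b)$. Therefore,
\[
\int_a^bm(t)\,dt\le-\int_a^bc'(t)\,dt\le c(a)-c(b)\le\bar\gamma-\gamma.\qedhere
\]
\end{proof}

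\section{Proofs. Existence I}\label{sec:alpha}

In this section, the varying parameter is $t=\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:ae}\,\ref{ae:2} and \ref{ae:3}]
Put $\lambda_0:=-\infty$, and let $[a,b]\subset(\lambda_k,\lambda_{k+1})$ for some $k\ge0$. By \eqref{eq:lambdak}, the symmetric cone
\[
Y:=\{u\in\W:\ \|u\|^p\ge\lambda_{k+1}\|u\|_p^p\}
\]
meets the image of every map from $\F_{k+1}$. We have
\begin{equation}\label{eq:lowerY}
H_b(u)\ge\frac{\lambda_{k+1}-\max\{b,0\}}{\lambda_{k+1}}\,\|u\|^p\qquad\text{for all }u\in Y.
\end{equation}
The other terms of $E_b(u)$ are of order at most $\|u\|^q+\|u\|$. Hence, $\gamma:=\inf_YE_b$ is finite.

If $k\ge1$, take $\mu\in(\lambda_k,a)$. By \eqref{eq:lambdak}, there is $h\in\F_k$ with $\|h(x)\|=1$ and $\mu\|h(x)\|_p^p\ge1$ for all $x$. Then
\begin{equation}\label{eq:upperh}
H_a(sh(x))\le-\frac{a-\mu}{\mu}\,s^p\qquad\text{for all }s\ge0.
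\end{equation}
Thus, $E_a(sh(x))\to-\infty$ uniformly in $x$ as $s\to+\infty$, and $h_0:=Th$ satisfies $\max E_a\circ h_0<\gamma$ for large $T$.

Proposition~\ref{prop:minimax} now shows that $m$ is finite almost everywhere in $[a,b]$. Countably many such intervals cover $\R\setminus\{\lambda_k\}$. Taking $\kappa=1$ gives \ref{ae:2}, and taking $\kappa=0$ gives \ref{ae:3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolvent}]
We keep the preceding construction with $\kappa=0$ and $k\ge1$. For any $A>0$,
\[
\max_{s\ge0}\Big(\|f\|_*\,s-\frac Ap\,s^p\Big)=\frac1{p'}A^{-\frac1{p-1}}\|f\|_*^{p'}.
\]
Therefore, \eqref{eq:lowerY} and \eqref{eq:upperh} imply
\[
\gamma\ge-\frac1{p'}\Big(\frac{\lambda_{k+1}}{\lambda_{k+1}-b}\Big)^{\frac1{p-1}}\|f\|_*^{p'},
\qquad
\bar\gamma\le\frac1{p'}\Big(\frac{\mu}{a-\mu}\Big)^{\frac1{p-1}}\|f\|_*^{p'}.
\]
Since $M_f=p\,m$ and $p/p'=p-1$, we obtain \eqref{eq:resolvent} from Proposition~\ref{prop:minimax}\,\ref{minimax:2} by letting $\mu\to\lambda_k$.
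\end{proof}

\section{Proofs. Existence II}\label{sec:beta}

In this section, $\kappa=1$, $\alpha$ is fixed, and the varying parameter is $t=\beta$. The definition of $Q_\alpha$ means that
\begin{equation}\label{eq:EQ}
E_{\alpha,\beta,0}(u)=\frac1q\big(Q_\alpha(u)-\beta\big)\|u\|_q^q\qquad\text{for all }u\ne0.
\end{equation}
We first show that the sequence $\{b_k(\alpha)\}$ has finite terms only at variational eigenvalues.

\begin{lemma}\label{lem:bk}
Let $k\in\mathbb{N}$. Then $b_k(\alpha)=+\infty$ if $\alpha<\lambda_k$, $b_k(\alpha)=-\infty$ if $\alpha>\lambda_k$, and $b_k(\lambda_k)$ is finite.
\end{lemma}
\begin{proof}
By H\"older's inequality, there is $c_0>0$ such that $\|u\|_p^p\ge c_0\|u\|_q^p$ for all $u$.

Let $\alpha\le\lambda_k$, and let $h$ be admissible in \eqref{eq:bk}. By \eqref{eq:lambdak}, its image contains a point $u$ with $\|u\|^p\ge\lambda_k\|u\|_p^p$. Hence, $H_\alpha(u)\ge c_0(\lambda_k-\alpha)\|u\|_q^p$, and so
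\begin{equation}\label{eq:bklower}
b_k(\alpha,R)\ge\frac qp\,c_0(\lambda_k-\alpha)R^{p-q}.
\end{equation}

Let $\alpha\ge\lambda_k$. For $\varepsilon\in(0,1)$, take $h\in\F_k$ with $\|h(x)\|_q=1$ and $\|h(x)\|^p\le(\lambda_k+\varepsilon)\|h(x)\|_p^p$ for all $x$. By \eqref{eq:ehrling}, $\|h(x)\|$ is bounded independently of $\varepsilon$ and $x$. Consequently, $\|\nabla h(x)\|_q^q\le C$ and $c_0\le\|h(x)\|_p^p\le C$, which yields
\[
Q_\alpha(Rh(x))\le\frac qp\,R^{p-q}\big(C\varepsilon-c_0(\alpha-\lambda_k)\big)+C.
\]
Letting $\varepsilon\to0$ with $R$ fixed, we get
\begin{equation}\label{eq:bkupper}
b_k(\alpha,R)\le C-\frac qp\,c_0(\alpha-\lambda_k)R^{p-q}.
\end{equation}
The lemma follows by letting $R\to+\infty$ in \eqref{eq:bklower} and \eqref{eq:bkupper}.
\end{proof}

The next lemma provides the linking between two consecutive terms of $\{b_k(\alpha)\}$.

\begin{lemma}\label{lem:link}
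Assume that $\{\alpha\}\times[a,b]$ contains no critical pair, and let $K>0$. Then there are $k$, $Y$ and $h_0$ which satisfy the assumptions of Proposition~\ref{prop:minimax}, with $t=\beta$, for all $f$ with $\|f\|_*\le K$. Moreover, $\bar\gamma-\gamma$ is bounded uniformly in such $f$.
\end{lemma}
\begin{proof}
Put $b_0(\alpha):=-\infty$. By Lemma~\ref{lem:bk}, the nondecreasing sequence $\{b_j(\alpha)\}$ is eventually equal to $+\infty$, and none of its terms lies in $[a,b]$. Hence, there are $k\ge0$ and $\delta>0$ such that
\[
b_k(\alpha)<a-\delta<b+\delta<b_{k+1}(\alpha).
\]

Choose $R$ with $b_{k+1}(\alpha,R)>b+\delta$, and define
\[
Y:=\{u\in\W:\ \|u\|_q\le R\}\cup\{u\in\W\setminus\{0\}:\ Q_\alpha(u)\ge b+\delta\}.
\]
This set is symmetric and contains $0$. A map from $\F_{k+1}$ whose image avoids $Y$ would give $b_{k+1}(\alpha,R)<b+\delta$, so there is no such map.

Let us bound $E_{\alpha,b,f}$ from below on $Y$. On the first part of $Y$, a bound follows from \eqref{eq:ehrling}. Let $u$ belong to the second part, and put $e:=E_{\alpha,b,0}(u)$. By \eqref{eq:EQ}, $e\ge\frac\delta q\|u\|_q^q$. Then \eqref{eq:garding} gives $\|u\|\le C(1+e^{1/q})$, and hence
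\[
E_{\alpha,b,f}(u)\ge e-CK(1+e^{1/q}).
\]
Since $q>1$, the right-hand side is bounded from below. Thus, $\gamma\ge\gamma_0$ for some $\gamma_0\in\R$ independent of $f$. If $k=0$, this completes the proof.

Let $k\ge1$. For any $T>0$ we have $b_k(\alpha,T)\le b_k(\alpha)<a-\delta$. Therefore, there is $h_0\in\F_k$ such that every point $u$ of its image satisfies $\|u\|_q\ge T$ and $Q_\alpha(u)\le a-\delta$. For such $u$, \eqref{eq:EQ} gives $E_{\alpha,a,0}(u)\le-\frac\delta q\|u\|_q^q$. Then $\|u\|\le C(1+\|u\|_q)$ by \eqref{eq:garding}, with $C$ independent of $T$, and
\[
E_{\alpha,a,f}(u)\le-\frac\delta q\|u\|_q^q+CK(1+\|u\|_q).
\]
For sufficiently large $T$, the right-hand side is less than $\gamma_0$. The map $h_0$ does not depend on $f$ and its image is compact, so $\bar\gamma$ is bounded from above uniformly in $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Since $M_{\alpha,f}=q\,m$, assertion \ref{pairs:1} follows from Lemma~\ref{lem:link} and Proposition~\ref{prop:minimax}\,\ref{minimax:2}.

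Let $\beta\in J$ and $f\in\Wd$. Proposition~\ref{prop:minimax}\,\ref{minimax:1} gives a sequence $\{u_n\}$ with $g_n:=E_{\alpha,\beta,f}'(u_n)\to0$. Each $u_n$ solves $(D_{\alpha,\beta,f+g_n})$, which proves \ref{pairs:2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}\,\ref{ae:1}]
The line $\{\alpha\}\times\R$ contains at most finitely many critical pairs. The rest of it is covered by countably many segments to which Theorem~\ref{thm:pairs}\,\ref{pairs:1} applies.
\end{proof}

\section{Proofs. Existence III}\label{sec:every}

Let $\kappa=1$. Denote by $\Sigma(\alpha)$ the set of those $\beta$ for which there is a sequence $\{u_n\}\subset\W$ such that
\begin{equation}\label{eq:Sigma}
\|u_n\|\to+\infty,\qquad E_{\alpha,\beta,0}(u_n)=o(\|u_n\|^q),\qquad\|E_{\alpha,\beta,0}'(u_n)\|_*=o(\|u_n\|^{q-1}).
\end{equation}

\begin{lemma}\label{lem:Sigma}
If $\beta\in\Sigma(\alpha)$, then $G_\beta(v)=0$ for some $v\in ES(p;\alpha)\setminus\{0\}$. If, in addition, $p=2$, then $v$ can be chosen such that $\langle G_\beta'(v),w\rangle=0$ for all $w\in ES(2;\alpha)$.
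\end{lemma}
\begin{proof}
Take $\{u_n\}$ as in \eqref{eq:Sigma}. By Lemma~\ref{lem:compact}\,\ref{compact:2}, we may assume that $u_n/\|u_n\|\to v\in ES(p;\alpha)\setminus\{0\}$. Dividing the identity
\[
pE_{\alpha,\beta,0}(u_n)-\langle E_{\alpha,\beta,0}'(u_n),u_n\rangle=\Big(\frac pq-1\Big)G_\beta(u_n)
\]
by $\|u_n\|^q$, we get $G_\beta(v)=0$.

If $p=2$ and $w\in ES(2;\alpha)$, then $\langle H_\alpha'(u_n),w\rangle=0$. Hence, $\langle G_\beta'(u_n),w\rangle=o(\|u_n\|^{q-1})$, and so $\langle G_\beta'(v),w\rangle=0$.
\end{proof}

\begin{lemma}\label{lem:attained}
For every $k\in\mathbb{N}$, $\beta_k\in\Sigma(\lambda_k)$.
\end{lemma}
\begin{proof}
Write $\alpha:=\lambda_k$, $\beta:=\beta_k$ and $Q:=Q_\alpha$, and suppose that $\beta\notin\Sigma(\alpha)$. Let $C_0$ be such that $\|u\|_q\le C_0\|u\|$ for all $u$. Differentiating \eqref{eq:EQ}, we get
\[
E_{\alpha,\beta,0}'(u)=\frac1q\|u\|_q^q\,Q'(u)+\big(Q(u)-\beta\big)|u|^{q-2}u.
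\]
Together with \eqref{eq:EQ}, this shows that any sequence with $\|u_n\|_q\to+\infty$, $Q(u_n)\to\beta$ and $\|u_n\|_q\|Q'(u_n)\|_*\to0$ satisfies \eqref{eq:Sigma}. Consequently, there are $\delta,R_0>0$ such that
\[
\|u\|_q\|Q'(u)\|_*\ge2\delta\qquad\text{whenever }\|u\|_q>R_0\text{ and }|Q(u)-\beta|\le\delta.
\]

By a locally Lipschitz partition of unity, we obtain a locally Lipschitz vector field $X$ on the open set $\{\|u\|_q>R_0\}$ such that
\[
\|X(u)\|\le2\|u\|_q,\qquad\langle Q'(u),X(u)\rangle\ge0,
\]
and $\langle Q'(u),X(u)\rangle\ge\delta$ whenever $|Q(u)-\beta|\le\delta/2$. Since $Q$ is even, we may replace $X(u)$ by $\frac12(X(u)-X(-u))$ and assume that $X$ is odd.

Let $R>R_0$. Since $b_k(\alpha,e^{2C_0}R)\le\beta$, there is $h\in\F_k$ with $\|h(x)\|_q\ge e^{2C_0}R$ and $Q(h(x))\le\beta+\delta/2$ for all $x$. Consider the flow $\dot u=-X(u)$ starting at $h(x)$. During the time interval $[0,1]$, the quantity $\|u\|_q$ changes at most by the factor $e^{2C_0}$. Hence, the trajectory has bounded speed, remains in $\{\|u\|_q\ge R\}$, and exists on all of $[0,1]$. Along it, $Q$ does not increase, and it decreases at rate at least $\delta$ as long as $Q\ge\beta-\delta/2$.

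At time $1$, we therefore obtain a map from $\F_k$ which is admissible for $b_k(\alpha,R)$ and on whose image $Q\le\beta-\delta/2$. Thus, $b_k(\alpha,R)\le\beta-\delta/2$ for all $R>R_0$, which contradicts $\beta=b_k(\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
The value $\beta_k$ is finite by Lemma~\ref{lem:bk}. The second claim follows from Lemmas~\ref{lem:attained} and~\ref{lem:Sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Under the assumptions of \ref{every:1} or \ref{every:2}, Lemma~\ref{lem:Sigma} gives $\beta\notin\Sigma(\alpha)$. By Lemma~\ref{lem:attained}, $(\alpha,\beta)$ is not a critical pair. Lemma~\ref{lem:link} with $a=b=\beta$ and Proposition~\ref{prop:minimax}\,\ref{minimax:1} yield a sequence $\{u_n\}$ such that $\{E_{\alpha,\beta,f}(u_n)\}$ is bounded and $E'_{\alpha,\beta,f}(u_n)\to0$. Since $q>1$, a subsequence with $\|u_n\|\to+\infty$ would satisfy \eqref{eq:Sigma}. Hence, $\{u_n\}$ is bounded, and Lemma~\ref{lem:compact}\,\ref{compact:1} provides a solution.

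To prove \ref{every:3}, let $\kappa=0$ and $E:=E_{\lambda,0,f}$. The construction of Section~\ref{sec:alpha} with $a=b=\lambda$ and Proposition~\ref{prop:minimax}\,\ref{minimax:1} give a sequence $\{u_n\}$ such that $\{E(u_n)\}$ is bounded and $E'(u_n)\to0$. Suppose that $\|u_n\|\to+\infty$ along a subsequence. By Lemma~\ref{lem:compact}\,\ref{compact:2}, we may assume that $u_n/\|u_n\|\to v\in ES(p;\lambda)\setminus\{0\}$. Dividing the identity
\[
pE(u_n)-\langle E'(u_n),u_n\rangle=-(p-1)\langle f,u_n\rangle
\]
by $\|u_n\|$, we get $\langle f,v\rangle=0$, contrary to the assumption. Thus, $\{u_n\}$ is bounded, and Lemma~\ref{lem:compact}\,\ref{compact:1} again provides a solution.
\end{proof}

\end{document}
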